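\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\eps}{\epsilon}
\newcommand{\FF}{\mathcal F}
\newcommand{\Rtot}{R_{\mathrm{tot}}}
\newcommand{\Rarr}{R_{\mathrm{arr}}}
\newcommand{\dtot}{\hat d_{\mathrm{tot}}}
\newcommand{\darr}{\hat d_{\mathrm{arr}}}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\title{Minimax Rates for Switchback Price Experiments\\ with Forward-Looking Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller randomizes the price of a product over time to estimate the demand gradient, while buyers wait strategically for discounts. Wu, Johari, Syrgkanis, and Weintraub showed that, under rational expectations, three prices spaced $\eps$ apart give an estimator whose bias in an infinitely long experiment is $O(\eps)$. We determine the finite-horizon minimax error, up to constant factors, for every i.i.d.\ design, every integer degree of smoothness of demand, and every restriction on the set of price forecasts a buyer may hold. The rate depends on the design and the beliefs through a single integer, which we call the order. Three consequences follow. First, arrival information improves the rate: in the original three-price model with $T$ periods, the best root mean squared error is of order $T^{-1/4}$ from total sales alone or same-day sales alone, and $T^{-1/2}$ from both together. Second, rational expectations can be replaced by a linear condition on forecasts that is necessary and sufficient for identification. Third, for smooth demand and rational buyers, the least number of prices that gives bias $O(\eps^m)$ is $2m+1$. If the seller may only discount, it is $2m+1$ for $m\le3$ and $2m+2$ for $m\ge4$.
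\end{abstract}

\section{Introduction}\label{sec:intro}

Platforms often measure price sensitivity with a \emph{switchback experiment}, in which the whole market sees one randomly drawn price in each period. Buyers who notice the randomization have a reason to postpone their purchases. The sales recorded at a given price then differ from the sales that the same price would produce if it were permanent.

\citet{wu2024} introduced a model of this problem in which buyers have private values and private discount factors. They proved that a standard two-price experiment cannot identify the demand gradient. Their main theorem is that three prices $p_*-2\eps$, $p_*-\eps$, $p_*$ can: if buyers have rational expectations and patience bounded away from one, a linear combination of sales has bias $O(\eps)$ in the limit of a long experiment. That theorem concerns the limiting expectation of the estimator. It does not bound the estimation error or say whether another estimator or design does better. Wu et al.\ leave two questions open. Can arrival information be combined with total sales to improve precision? What are the weakest restrictions on beliefs that allow identification?

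We make three contributions.
\begin{enumerate}
\item \emph{We find the minimax error of every i.i.d.\ switchback design, with and without arrival information.} This answers the first question.
\item \emph{We characterize the restrictions on buyers' forecasts under which the gradient is identified.} This answers the second question for restrictions that specify which forecasts a buyer may hold. Forecasts may be wrong, heterogeneous, and history dependent.
\item \emph{We find the exact number of prices needed for each order of bias.} The three-price theorem is the first case.
\end{enumerate}

Our \textbf{first} result is the main theorem (Theorem~\ref{thm:main}). Let $\eps$ be the scale of the price changes, $T$ the number of periods, $\delta$ the probability that the experiment ends in a given period, and $n$ the expected number of arrivals per period. The continuum market of Wu et al.\ is the case $n=\infty$. Suppose demand has $s$ bounded derivatives, and let $r$ be the smaller of $s-1$ and the order of the experiment (Definition~\ref{def:order}). Up to constant factors and truncation at one, the minimax root mean squared error is
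\begin{align*}
&\eps^r+\frac\delta\eps+\frac1{\eps\sqrt T}&&\text{from total sales,}\\
&\eps^r+\frac\delta\eps+\frac1{\sqrt T}+\frac1{\sqrt{n\eps T}}&&\text{from total and same-day sales.}
\end{align*}
In the model of Wu et al., $r=1$, and the best choices of $\eps$ give $T^{-1/4}$ and $T^{-1/2}$. Each of their two estimators uses only one of the two sales series, and no such estimator beats $T^{-1/4}$. Our upper bounds also need fewer hypotheses. A moment bound replaces bounded patience, and the distribution of patience may change arbitrarily over time subject to that bound.

Our \textbf{second} result (Theorem~\ref{thm:beliefs}) is that identification holds exactly when one explicit vector lies outside the span of the distortions that admissible forecasts can produce. For example, take three prices and buyers who each hold a fixed forecast. The gradient is identified if and only if the seller knows a common value for the perceived \emph{relative} likelihood of the two discounts. Buyers may be arbitrarily wrong about how often discounts occur.

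Our \textbf{third} result (Theorem~\ref{thm:prices}) concerns higher-order debiasing. With heterogeneous patience, the terms to be cancelled form a polynomial in two variables, so a count of equations suggests $\binom{m+2}2$ prices for bias $O(\eps^m)$. Far fewer suffice. For a seller who only offers discounts, the exact minimum for $m=1,2,3,\dots$ is $3,5,7,10,12,14,\dots$.

\subsection{Related Work}

\paragraph{Forward-looking demand.}
The closest work is \citet{wu2024}; we refer to its revised version, accepted at EC'26. The market model, the threshold formula under rational expectations, and the idea of cancelling the waiting bias with known weights are theirs. Our total-sales estimator extends theirs. Strategic waiting is studied by \citet{su2007} and estimated from observational data by \citet{li2014}. \citet{hendel2013} learn about storable-goods demand by comparing sales across short sequences of sale and non-sale periods. Our estimator with arrival information also conditions on short price sequences.

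\paragraph{Switchback and price experiments.}
\citet{bojinov2023} and \citet{hu2022} study the design and error of switchbacks with carryover from past treatments. Here outcomes also depend on expectations about future treatments. \citet{johari2023} study bias from substitution across products in a static price experiment.

\paragraph{Minimax estimation and interpolation.}
Our statistical lower bounds use standard testing arguments \citep{tsybakov2009}. The duality between exact linear formulas and indistinguishable alternatives is familiar from optimal recovery \citep{donoho1994}. Differentiation formulas that are exact on polynomials are treated by \citet{davydov2018}. In our problem the nodes cannot be chosen freely, because buyer optimization forces them onto a convex curve. To count prices we use the classical technique of covering points by lines and conics, as in the Cayley--Bacharach theorems \citep{egh1996}.

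\section{A Warm-Up: Homogeneous Buyers and an Infinite Horizon}\label{sec:warmup}

Suppose the prices $p_*-2\eps$, $p_*-\eps$, $p_*$ are equally likely and all buyers have discount factor $\gamma$. Write $\theta=\gamma/(1-\gamma)$. As Wu et al.\ show, a rational buyer accepts these prices when her value is at least
\[
p_*-2\eps,\qquad p_*-\eps+\tfrac13\theta\eps,\qquad p_*+\theta\eps,
\]
respectively.

\subsection{Why Arrival Information Helps}
Let demand be linear near $p_*$ with slope $d<0$, and let its level fluctuate over time. Total sales and same-day sales both inherit these fluctuations, which are of order one, while the signal is of order $\eps$. The resulting error is of order $1/(\eps\sqrt T)$.

Delayed sales, meaning total minus same-day sales, do not inherit them. Consider three consecutive periods of which the first and third have the lowest price. The first period clears all waiting buyers. Delayed sales in the third period therefore come only from buyers who arrived in the second and rejected its price. Their mass is
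\[
b_{\rm mid}=|d|\eps(1+\theta/3)\qquad\text{or}\qquad b_{\rm top}=|d|\eps(2+\theta),
\]
according to that price. Hence $b_{\rm top}-3b_{\rm mid}=d\eps$, whatever the patience and whatever the level of demand.

\subsection{Why Curvature Requires More Prices}
Each threshold has the form $p_*+\eps(x_i+\theta a_i)$, where $x_i$ is the price offset and $a_i$ is the expected saving from one more price draw. Averaging a Taylor polynomial of demand over an unknown distribution of $\theta$ gives an unknown polynomial $f(x,a)$. Sales reveal $f$ at the points $(x_i,a_i)$, and the seller wants $\partial_xf(0,0)$. Three non-collinear points suffice when $f$ is linear. We will see that this interpolation problem governs the bias of \emph{every} estimator.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Buyers.}
A unit mass of buyers arrives in each period $t=1,2,\dots$. A buyer wants one unit and has a value $v\in[0,V]$ and a patience level $\gamma\in[0,1)$. We put $\theta=\gamma/(1-\gamma)$. Buying at price $p$ after a delay of $\tau$ periods yields $\gamma^\tau(v-p)$, and never buying yields zero. She buys as soon as $v-p$ is at least her optimal expected utility from waiting.

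\paragraph{Switchback design.}
Fix an original price $p_*\in(0,V)$. A \emph{design} consists of offsets $x_1<\dots<x_k$, with $k\ge2$, and positive probabilities $q_1,\dots,q_k$ summing to one. It is a \emph{discount design} if $x_k=0$. The prices, indexed in increasing order, are $p^{(i)}=p_*+\eps x_i\ge0$. In period $t$ the seller posts $p^{(I_t)}$, where the $I_t$ are i.i.d.\ with law $q$. After each period the experiment ends with probability $\delta$, independently of everything else, and $T$ is its last period. The design stays fixed as $\eps$, $\delta$, and $T$ vary.

\paragraph{Beliefs.}
Buyers see past prices, know $\delta$, and observe the end of the experiment. A history is \emph{ongoing} if the experiment has not ended. At an ongoing history $h$, a buyer has a \emph{forecast} $\pi(h)$, which is her subjective distribution for the next price index if the experiment continues. Her beliefs about post-experiment prices are arbitrary, except that these prices are nonnegative. The seller knows a nonempty family $\FF$ of nonempty sets of distributions on $\{1,\dots,k\}$.

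\begin{assumption}[Admissible Forecasts]\label{ass:beliefs}
Each buyer has a private set $B\in\FF$ such that $\pi(h)\in B$ at every ongoing history $h$.
\end{assumption}

Rational expectations is the case $\FF=\{\{q\}\}$. A family of singletons describes buyers with fixed but possibly wrong forecasts. Larger sets allow forecasts to depend on the history in any way.

\subsection{Estimand}
Write $\xi=(\theta,B)$. Let $D_t(p)$ be the mass of period-$t$ arrivals with $v\ge p$, and let $D_{t\mid\xi}(p)$ be the corresponding fraction conditional on $\xi$.\footnote{All maps from buyer identities to values, patience levels, labels of sets $B$, and actions are taken to be measurable. Forecasts within $B$ and post-experiment beliefs may depend on $v$ arbitrarily.} Fix an integer $s\ge2$, constants $L>0$ and $M>1$, and an interval $U=(p_*-\rho,p_*+\rho)$ whose closure lies in $(0,V)$.

\begin{assumption}[Regularity]\label{ass:regular}
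For every $t$ and $\xi$, the function $D_{t\mid\xi}$ is $s$ times differentiable on $U$, and its derivatives of orders $1,\dots,s$ are bounded there by $L$ in absolute value. In every arrival cohort, $\E(1+\theta)^s\le M$.
\end{assumption}

A \emph{population} is a sequence of cohorts satisfying both assumptions. The estimand is the average gradient over the experiment,
\[
d_T=\frac1T\sum_{t=1}^TD_t'(p_*).
\]
The hypotheses of the three-price theorem of Wu et al.\ imply ours with $s=2$ and $\FF=\{\{q\}\}$. They also assume that the averages of $D_t$ converge pointwise to a smooth function $D$. Since second derivatives are uniformly bounded, $d_T$ then converges to their estimand $D'(p_*)$.

\subsection{Estimators and Risk}
Let $C_t$ be total sales in period $t$, let $N_t$ be sales to buyers who arrived in period $t$, and let $Y_t=C_t-N_t$ be delayed sales. We also allow sampling noise through a market size $n\in[1,\infty]$. For $n<\infty$, buyers form a Poisson process with intensity $n$ times the population measure, and sales are divided by $n$. Given the prices, the counts $nN_t$ and $nY_t$ are then independent Poisson variables whose means are $n$ times the continuum sales. The case $n=\infty$ is the continuum itself.

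All expectations are conditional on $T$. The minimax risk is
\[
\inf_{\hat d}\ \sup_{\text{populations}}\ \big(\E(\hat d-d_T)^2\big)^{1/2}.
\]
We call it $\Rtot$ when $\hat d$ may use $(I_t,C_t)_{t\le T}$, and $\Rarr$ when it may use $(I_t,C_t,N_t)_{t\le T}$. The constants implicit in $\lesssim$, $\gtrsim$, $\asymp$, and a sufficiently small constant $\eps_0>0$, depend only on the design, $\FF$, $s$, $L$, $M$, $\rho$, $p_*$, and $V$.

\subsection{The Order of an Experiment}
For a forecast $\pi$, define the expected saving relative to price $i$, in units of $\eps$, by
\[
a_i(\pi)=\sum_{l=1}^k\pi_l\,(x_i-x_l)_+ .
\]

\begin{definition}[Order]\label{def:order}
Weights $w\in\R^k$ are \emph{exact of degree $m$} if
\begin{equation}\label{eq:exact}
\sum_{i=1}^k w_i\,f\big(x_i,a_i(\pi^i)\big)=\partial_xf(0,0)
\end{equation}
for every polynomial $f(x,a)$ of total degree at most $m$, every $B\in\FF$, and all $\pi^1,\dots,\pi^k\in B$. The \emph{order} of the experiment is the largest $m\ge0$ for which such weights exist. Throughout, $r=\min\{\text{order},\,s-1\}$.
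\end{definition}

Suppose $w$ is exact of degree at least one. Taking $f=1$ gives $\sum_iw_i=0$. Taking $f=a$ and varying one $\pi^i$ at a time shows that
\begin{equation}\label{eq:pinned}
w_i\ne0\quad\Longrightarrow\quad a_i\text{ is constant on each }B\in\FF .
\end{equation}

\section{Characterization of Buyer Behavior}\label{sec:buyer}

A buyer with history-dependent forecasts can behave in complicated ways. The next lemma shows that her response to price $i$ is nevertheless simple if $a_i$ does not vary across her forecasts. It extends Lemmas~1 and~2 of \citet{wu2024}, which treat the forecast $q$.

\begin{lemma}[Purchase Thresholds]\label{lem:threshold}
Let $\delta\in[0,1)$ and fix $i$. Suppose $a_i(\pi(h))=a$ at all of a buyer's ongoing histories, and put $\tau_i=p^{(i)}+\theta\eps a$. Then, at every ongoing history,
\begin{align*}
v\ge\tau_i+\theta V\delta&\implies\text{she buys if the current index is at most $i$},\\
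v<\tau_i-\theta V\delta&\implies\text{she waits if the current index is at least $i$}.
\end{align*}
\end{lemma}

Because $a_1\equiv0$, the lemma always applies to the lowest price.

\section{The Limits of Switchback Price Experiments}\label{sec:lower}

We first bound the accuracy of all estimators, linear or not.

\begin{theorem}[Lower Bounds]\label{thm:lower}
For all $\eps,\delta\in(0,\eps_0]$, $T\ge1$, and $n\in[1,\infty]$,
\[
\Rtot\gtrsim\min\Big\{1,\ \eps^r+\frac\delta\eps+\frac1{\eps\sqrt T}\Big\},\qquad
\Rarr\gtrsim\min\Big\{1,\ \eps^r+\frac\delta\eps+\frac1{\sqrt T}+\frac1{\sqrt{n\eps T}}\Big\}.
\]
The first bound also holds for a seller who observes only prices and same-day sales. The second also holds for a seller who observes the arrival date of every purchaser.
\end{theorem}

Each term has its own source. The term $\eps^r$ comes from pairs of stationary populations that have different gradients but generate identical data. The term $\delta/\eps$ comes from post-experiment beliefs, which can imitate a change in slope. Fluctuations in the level of demand give $1/(\eps\sqrt T)$. Cohorts that arrive at the lowest price reveal nothing about their own slope, which gives $1/\sqrt T$. Finally, only about $n\eps T$ buyers have values in the range of the thresholds.

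\section{Debiasing at the Minimax Rate}\label{sec:upper}

Suppose $r\ge1$, and fix weights $w$ that are exact of degree $r$. Write $\bar w_i=w_1+\dots+w_i$ and $\bar q_i=q_1+\dots+q_i$, with $\bar w_0=0$.

\subsection{Estimator with Unknown Arrival Times}
We give each purchase a score that depends only on the price paid:
\begin{equation}\label{eq:dtot}
\dtot=\frac1{\eps T}\sum_{t=1}^T\phi_{I_t}C_t,\qquad \phi_i=\bar w_{i-1}+\frac{\bar q_i}{q_i}\,w_i .
\end{equation}
A buyer who accepts exactly the lowest $j$ prices then has expected score $\bar w_j$. For the design in Section~\ref{sec:warmup}, $w=(-2,3,-1)$ and $\phi=(-2,4,-2)$, so $\dtot$ is the total-sales estimator of Wu et al.

\subsection{Estimator with Known Arrival Times}
Following the warm-up, we use delayed sales at the end of each sequence (lowest, any, lowest):
\begin{equation}\label{eq:darr}
\darr=-\frac1{\eps T}\sum_{t=2}^{T-1}\frac{\ind{I_{t-1}=I_{t+1}=1}}{q_1^2}\,\frac{w_{I_t}}{q_{I_t}}\,Y_{t+1}.
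\end{equation}

\begin{theorem}[Upper Bounds]\label{thm:upper}
Let $r\ge1$ and $\delta\le\eps\le\eps_0$. For every population, $T\ge1$, and $n\in[1,\infty]$,
\begin{align*}
\big(\E(\dtot-d_T)^2\big)^{1/2}&\lesssim\eps^r+\frac\delta\eps+\frac1{\eps\sqrt T},\\
\big(\E(\darr-d_T)^2\big)^{1/2}&\lesssim\eps^r+\frac\delta\eps+\frac1{\sqrt T}+\frac1{\sqrt{n\eps T}}.
\end{align*}
\end{theorem}

Letting $\delta\to0$, so that $T\to\infty$ in probability, recovers the asymptotic unbiasedness of the three-price total-sales estimator, with convergence in mean square in place of convergence of the mean.

\subsection{The Minimax Risk}
The constant estimator $0$ has error at most $L$, which covers the cases $r=0$ and $\delta>\eps$. Theorems~\ref{thm:lower} and~\ref{thm:upper} therefore combine into our main result.

\begin{theorem}[Minimax Risk]\label{thm:main}
For every design and every family $\FF$, uniformly over $\eps,\delta\in(0,\eps_0]$, $T\ge1$, and $n\in[1,\infty]$,
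\[
\Rtot\asymp\min\Big\{1,\ \eps^r+\frac\delta\eps+\frac1{\eps\sqrt T}\Big\},\qquad
\Rarr\asymp\min\Big\{1,\ \eps^r+\frac\delta\eps+\frac1{\sqrt T}+\frac1{\sqrt{n\eps T}}\Big\}.
\]
\end{theorem}

Optimizing over $\eps$ at the typical horizon gives the following rates.

\begin{corollary}\label{cor:rates}
Let $r\ge1$ and $T=\lceil1/\delta\rceil$. As $\delta\to0$,
\[
\inf_{\eps\le\eps_0}\Rtot\asymp T^{-r/(2r+2)},\qquad \inf_{\eps\le\eps_0}\Rarr\asymp T^{-1/2}+(nT)^{-r/(2r+1)}.
\]
These are attained at $\eps=T^{-1/(2r+2)}$ and $\eps=\max\{T^{-1/2},(nT)^{-1/(2r+1)}\}$, respectively.
\end{corollary}

Arrival information thus improves the exponent for every $r\ge1$ and every market size. When $r=s-1$ and $n$ is bounded, the second rate is the classical one for estimating a density at a point from $nT$ direct observations \citep{farrell1972}. In that regime $\darr$ is as accurate, up to a constant, as if the seller could read each buyer's value.

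\section{Which Beliefs, and How Many Prices?}\label{sec:order}

Theorem~\ref{thm:main} reduces questions about identification and bias to computing the order.

\subsection{Identification Without Rational Expectations}
Say that the gradient is \emph{identified} if the minimax risk at $T=\lceil1/\delta\rceil$ vanishes as $\delta\to0$ and then $\eps\to0$. By Theorem~\ref{thm:main}, it does not matter whether arrival times are observed.

\begin{theorem}[Identification]\label{thm:beliefs}
The gradient is identified if and only if
\[
(x_i-x_1)_{i=1}^k\ \notin\ \operatorname{span}\big\{(a_i(\pi^i))_{i=1}^k:\ B\in\FF,\ \pi^1,\dots,\pi^k\in B\big\}.
\]
In particular:
\begin{enumerate}
\item[(a)] \emph{Fixed forecasts.} If $\FF$ consists of singletons $\{\pi\}$, the gradient is identified if and only if $(1,\dots,1)\in\R^{k-1}$ is not in the span of the vectors $(\pi_1,\ \pi_1+\pi_2,\ \dots,\ \pi_1+\dots+\pi_{k-1})$. If $k=3$ and $\pi_2>0$ for all admissible $\pi$, this holds if and only if they all have the same ratio $\pi_1/\pi_2$.
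\item[(b)] \emph{History-dependent forecasts.} If $\FF=\{B\}$ and all forecasts in $B$ are strictly positive, the gradient is identified if and only if $a_i$ is constant on $B$ for at least two indices $i\ge2$.
\end{enumerate}
\end{theorem}

With $k=2$ and rational expectations, part (a) gives the two-price impossibility theorem of Wu et al. Part (b) applies, for example, when buyers are right about the probabilities of the two lowest prices and forecast the others in any way.

\subsection{The Number of Prices}
We now assume rational expectations. By Theorem~\ref{thm:main}, when $s\ge m+1$, a design admits an estimator with long-horizon error $O(\eps^m)$ exactly when its order is at least $m$.

\begin{theorem}[Number of Prices]\label{thm:prices}
Let $\FF=\{\{q\}\}$ and $m\ge1$. The least number of prices in a design of order at least $m$ is $2m+1$. The least number in a discount design of order at least $m$ is
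\[
2m+1\quad\text{if }m\le3,\qquad\qquad 2m+2\quad\text{if }m\ge4 .
\]
\end{theorem}

For example, the equally spaced discount design
\begin{equation}\label{eq:five}
x=(-4,-3,-2,-1,0),\qquad q=\tfrac1{20}(7,1,2,5,5),\qquad w=\tfrac14(157,-500,560,-252,35)
\end{equation}
has order two. In our construction with $2m+2$ prices, the lowest price can be given weight $w_1=0$. It is there to shift the option value of waiting at the other prices.

\section{Conclusion}

We have determined how accurately an i.i.d.\ switchback experiment can estimate the demand gradient when buyers wait strategically. The order of the experiment decides whether the gradient is identified and how fast the bias decays. Arrival information, which does not affect identification, improves the rate of estimation.

Our results have limits. The constants depend on the design and can be large, as the weights in \eqref{eq:five} suggest, and we have not optimized them. Designs whose probabilities change with the horizon are not covered. As in the original model, buyers never leave without buying. Finally, a family $\FF$ restricts which forecasts a buyer may hold, but not how she moves among them. Restrictions that link forecasts across dates, such as Bayesian learning, may allow identification even when the set of possible forecasts fails the condition of Theorem~\ref{thm:beliefs}.

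\appendix

\section{Proof of Results in Section~\ref{sec:buyer}}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Let $W(h)\in[0,V]$ be the optimal utility from waiting at an ongoing history $h$, and let $hl$ be $h$ followed by index $l$. The Bellman equation is
\[
W(h)=\gamma(1-\delta)S(h)+\gamma\delta J(h),\qquad S(h)=\sum_l\pi_l(h)\max\{v-p^{(l)},W(hl)\},
\]
where $J(h)$ is her expected optimal value if the experiment ends. Both $S(h)$ and $J(h)$ lie in $[0,V]$, so $|W(h)-\gamma S(h)|\le\gamma\delta V$.

Put $u=v-p^{(i)}$, and let $W^+$ and $W^-$ be the supremum and infimum of $W$ over ongoing histories. Considering $l\le i$ and $l>i$ separately gives
\[
\min\{u,W^-\}+\eps(x_i-x_l)_+\ \le\ \max\{v-p^{(l)},W(hl)\}\ \le\ \max\{u,W^+\}+\eps(x_i-x_l)_+ .
\]
Averaging over $\pi(h)$ yields
\[
W^+\le\gamma\big(\max\{u,W^+\}+\eps a+\delta V\big),\qquad W^-\ge\gamma\big(\min\{u,W^-\}+\eps a-\delta V\big).
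\]
If $W^+>u$, the first inequality gives $u<W^+\le\theta(\eps a+\delta V)$. Hence $v\ge\tau_i+\theta V\delta$ forces $W^+\le u$, and she buys at every price up to $p^{(i)}$. If $W^-\le u$, the second gives $u\ge W^-\ge\theta(\eps a-\delta V)$. Hence $v<\tau_i-\theta V\delta$ forces $W^->u$, and she waits at every price from $p^{(i)}$ up.
\end{proof}

Both of the next two appendices use
\[
\Lambda_t=t-\max\big(\{0\}\cup\{t'<t:I_{t'}=1\}\big),
\]
the time since the lowest price was last posted. Since $\Pr(\Lambda_t>j)\le(1-q_1)^j$, we have $\E\Lambda_t^2\lesssim1$.

\section{Proof of Results in Section~\ref{sec:lower}}

We prove Theorem~\ref{thm:lower} by bounding the risk below by each term separately, truncated at one. Steps 1--4 apply even if purchasers' arrival dates are observed. Step 5 applies to total sales alone and to same-day sales alone.

Fix $\lambda>0$ with $2\lambda\le L$ and $\lambda\rho\le1/8$. Fix $\theta_0>0$ with $(1+\theta_0)^s\le M$ and $\theta_0(x_k-x_1)<\min_i(x_{i+1}-x_i)$. All buyers below have $\theta\le\theta_0$. We specify demand only on $U$ and place the remaining mass below and above $U$. For small $\eps_0$, those buyers never buy and buy on arrival, respectively. The letter $c$ denotes a small positive constant.

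We use the two-point bound \citep[Chapter~2]{tsybakov2009}. Suppose two populations, or two priors on populations, have nonrandom targets that differ by $\Delta$. If their data laws have squared Hellinger distance $H^2=\int(\sqrt{dP_0}-\sqrt{dP_1})^2\le1/4$, then the risk is at least $\Delta/4$. Recall that $H^2$ is subadditive over independent coordinates and does not increase under Markov kernels.

\subsection*{Step 1: The term $\eps^r$}
A \emph{simple type} consists of $\theta\in[0,\theta_0]$, a set $B\in\FF$, and $\pi^1,\dots,\pi^k\in B$. Such a buyer forecasts $\pi^i$ whenever the current index is $i$, and she believes that this Markov chain continues after the experiment. Her problem thus does not depend on $\delta$. With $u=(v-p_*)/\eps$, her waiting values, divided by $\eps$, solve
\[
W_i(u)=\gamma\sum_l\pi^i_l\max\{u-x_l,W_l(u)\}.
\]
Value iteration from zero shows that $W_i$ is $\gamma$-Lipschitz and that $0\le W_i(u)\le\gamma(u-x_1)_+$. So she buys at index $i$ exactly when $u\ge y_i$, where $y_i$ is the unique solution of $y_i-x_i=W_i(y_i)$. The bounds on $W_i$ give $0\le y_i-x_i\le\theta(x_i-x_1)$, and hence $y_1<\dots<y_k$. They also give $\max\{y_i-x_l,W_l(y_i)\}=(x_i-x_l)_++O(\theta)$. Therefore
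\begin{equation}\label{eq:simple}
y_i=x_i+\theta a_i(\pi^i)+O(\theta^2).
\end{equation}
If all the $\pi^i$ are equal, the error term vanishes, by Lemma~\ref{lem:threshold} with $\delta=0$.

We claim that there are simple types $j=1,\dots,\ell$, with thresholds $y^j_i$, and functions $g_j$ such that
\begin{equation}\label{eq:null}
\sum_jg_j(y^j_i)=0\quad(1\le i\le k),\qquad \sum_jg_j'(0)=1,
\end{equation}
and such that $h_j(v)=\eps^{r+1}g_j((v-p_*)/\eps)$ and its first $s$ derivatives are bounded on $U$, uniformly in $\eps\le1$.

If $r=s-1$, take one type with $\theta=0$ and a smooth compactly supported $g_1$ with $g_1(x_i)=0$ for all $i$ and $g_1'(0)=1$.

If $r<s-1$, then $r$ equals the order, and we use polynomials of degree at most $r+1$. For these, $h_j$ is a polynomial with bounded coefficients. Consider the vectors $(g(y_1),\dots,g(y_k),g'(0))$, over all simple types and all such polynomials $g$. If $(0,\dots,0,1)$ is in their span, we obtain \eqref{eq:null}. Otherwise there is $w\in\R^k$ with
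\begin{equation}\label{eq:dual}
\sum_iw_ig(y_i)=g'(0)\qquad\text{for all simple types and all such }g.
\end{equation}
Take $g(u)=u$, subtract the case $\theta=0$, divide by $\theta$, and let $\theta\to0$. By \eqref{eq:simple}, $\sum_iw_ia_i(\pi^i)=0$ for all $\pi^1,\dots,\pi^k\in B$, so \eqref{eq:pinned} holds. Next take a constant forecast $\pi\in B$ and $g(u)=u^e$ with $e\le r+1$. Then $\sum_iw_i(x_i+\theta a_i(\pi))^e=\ind{e=1}$ for all $\theta\in[0,\theta_0]$. Comparing coefficients of $\theta$ gives \eqref{eq:exact} for every monomial of degree at most $r+1$ when $\pi^1=\dots=\pi^k$. By \eqref{eq:pinned}, it then holds for all $\pi^1,\dots,\pi^k\in B$. So the order is at least $r+1$, a contradiction. This proves the claim.

For $\sigma\in\{0,1\}$, consider the stationary population with mass $1/\ell$ of each type $j$ and conditional demand $\frac12-\lambda(v-p_*)+\sigma c\,h_j(v)$ on $U$. For small $c$, these functions are nonincreasing, take values in $[0,1]$, and satisfy Assumption~\ref{ass:regular}. By \eqref{eq:null}, the mass that accepts index $i$ does not depend on $\sigma$. A buyer's purchase date is determined by her arrival date, the prices, and the highest index she accepts. Thus the two data laws coincide, while the gradients differ by $c\eps^r/\ell$.

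\subsection*{Step 2: The term $\delta/\eps$}
Give all buyers $\theta=\theta_0$ and the same constant admissible forecast $\pi$. Suppose a buyer believes that the post-experiment price will stay at $v-j$, where $j\in[0,v]$. With $P$ the price drawn under $\pi$, her waiting value solves
\[
W=\gamma(1-\delta)\,\E\max\{v-P,W\}+\gamma\delta j .
\]
Put $\kappa=\gamma\delta/(1-\gamma(1-\delta))\ge\gamma\delta$. Then $W'=W-\kappa j$ is the unique solution of $W'=\gamma(1-\delta)\E\max\{v-\kappa j-P,W'\}$, and she buys at $p$ exactly when $v-\kappa j-p\ge W'$. So her behavior depends only on $v-\kappa j$.

By Lemma~\ref{lem:threshold}, there is a constant $K$ such that, with $b=K(\eps+\delta)$, buyers with $v>p_*+b/2$ buy on arrival and buyers with $v<p_*-b/2$ never buy, whatever $j$ is. Take $\eps_0$ so small that $b<\min\{\rho,p_*/2\}$. Let $\Delta=c\delta/(\eps+\delta)\le1$. Consider stationary demands $\frac12-\lambda(v-p_*)$ and $\frac12-(1+\Delta)\lambda(v-p_*)$, and pair the values $v_0$ and $v_1$ that have the same quantile.

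If $|v_0-p_*|\le b$, then $v_1-p_*=(v_0-p_*)/(1+\Delta)$, so $|v_1-v_0|\le cK\delta$. Assign the beliefs
\[
j_0=p_*/4,\qquad j_1=p_*/4+(v_1-v_0)/\kappa .
\]
For small $c$, both lie in $[0,p_*/2]$ and are therefore feasible. Since $v_0-\kappa j_0=v_1-\kappa j_1$, the two buyers act identically. In every other pair, both values lie on the same side of $p_*$ at distance more than $b/2$. We set $j_0=j_1=0$, and again they act identically. The data laws coincide, and the gradients differ by $\lambda\Delta\gtrsim\min\{1,\delta/\eps\}$.

\subsection*{Step 3: The term $1/\sqrt T$}
From now on all buyers have $\gamma=0$, so each buys at the first price not above her value. Let $D_t(v)=\frac12-\lambda_t(v-p^{(1)})$ on $U$, with $\lambda_t$ i.i.d.\ uniform on $\{\lambda,2\lambda\}$. If $I_t=1$, half of cohort $t$ buys on arrival and the rest never buy. Given the prices, these $\lambda_t$ are independent of the data and of the other slopes. The expected posterior variance of $d_T$ is therefore at least $q_1T(\lambda/2)^2/T^2$.

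\subsection*{Step 4: The term $1/\sqrt{n\eps T}$}
Let $n<\infty$. Compare stationary demands $\frac12-\lambda'(v-p_*)$ with $\lambda'\in\{\lambda,\lambda+\Delta\}$ and $\Delta\le\lambda$. Reveal, for each cohort, the number of values in each of the $k+1$ intervals cut out by the prices. These independent Poisson counts and the prices determine the data. The masses of all intervals differ between the hypotheses by $O(\eps\Delta)$, and all masses are $\gtrsim\eps$. Poisson laws with means $\mu$ and $\mu'$ have $H^2\le(\sqrt\mu-\sqrt{\mu'})^2\le(\mu-\mu')^2/\mu$. Thus $H^2\lesssim nT\eps\Delta^2$ in total. Take $\Delta=c\min\{1,(n\eps T)^{-1/2}\}$.

\subsection*{Step 5: The term $1/(\eps\sqrt T)$}
Let $D_t(v)=u_t-\lambda'(v-p_*)$ on $U$, with $\lambda'\in\{\lambda,\lambda+\Delta\}$ and $\Delta\le\lambda$. The $u_t$ are i.i.d.\ with a fixed density $\chi$, supported in $[1/4,3/4]$, whose square root is continuously differentiable on $\R$. The target is $-\lambda'$. In the continuum,
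\[
N_t=u_t-\lambda'\eps x_{I_t},\qquad
Y_t=\lambda'\eps\sum_{t'<t}\Big(\min_{t'\le t''<t}x_{I_{t''}}-x_{I_t}\Big)_+ .
\]
Terms with $t'\le t-\Lambda_t$ vanish. So each of $C_t$ and $N_t$ has the form $u_t+\lambda'\eps Z_t$, where $Z_t$ depends only on the prices and $|Z_t|\lesssim\Lambda_t$. Shifting $\chi$ by $z$ costs at most $z^2\int((\sqrt\chi)')^2$ in $H^2$. Conditioning on the prices and then averaging, either series alone has
\[
H^2\lesssim\eps^2\Delta^2\sum_{t\le T}\E\Lambda_t^2\lesssim T\eps^2\Delta^2 .
\]
For $n<\infty$, the observed series is obtained from the continuum series by Poisson sampling, which is a Markov kernel. Take $\Delta=c\min\{1,(\eps\sqrt T)^{-1}\}$. This completes the proof of Theorem~\ref{thm:lower}.\qed

\section{Proof of Results in Section~\ref{sec:upper}}

We prove Theorem~\ref{thm:upper}. Sales denote continuum sales until Step 4. Write $\eta=\eps^{r+1}+\delta$, and note that $\eta\lesssim\eps$.

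\subsection*{Step 1: Regular buyers}
Let $A=\{1\}\cup\{i:w_i\ne0\}$. By \eqref{eq:pinned}, every buyer has a threshold $\tau_i=p_*+\eps(x_i+\theta a_i)$ for each $i\in A$, where $a_i$ is the common value of $a_i(\pi)$ on her set $B$. These thresholds increase with $i$. With $\bar x=\max_i|x_i|$, they satisfy $|\tau_i-p_*|\le2\bar x\eps(1+\theta)$.

Call $\xi$ \emph{moderate} if $(1+\theta)(2\bar x+V)\eps<\rho$. Since $\delta\le\eps$, all points within $\theta V\delta$ of a moderate type's thresholds lie in $U$. Call a buyer \emph{regular} if her $\xi$ is moderate and $|v-\tau_i|>\theta V\delta$ for all $i\in A$.

By Markov's inequality and $r+1\le s$, non-moderate types have mass $\lesssim\eps^{r+1}$ in each cohort. Moderate buyers who are not regular have mass at most $2kLV\delta\,\E\theta$. So irregular buyers have mass $\lesssim\eta$ per cohort. Each buys at most once, so their total purchases through period $T$ are $\lesssim\eta T$ on every price path. By Lemma~\ref{lem:threshold}, for $i\in A$, a regular buyer accepts all indices up to $i$ if $v\ge\tau_i$, and rejects all indices from $i$ up otherwise.

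Define $G=\sum_{i\in A}w_i\ind{v\ge\tau_i}$, and let $g_t$ be the integral of $G$ over the regular buyers of cohort $t$. For moderate $\xi$, apply \eqref{eq:exact} to
\[
f(x,a)=\sum_{e=0}^r\frac{D^{(e)}_{t\mid\xi}(p_*)}{e!}\,\eps^e(x+\theta a)^e .
\]
Taylor's theorem gives
\[
\Big|\sum_{i\in A}w_iD_{t\mid\xi}(\tau_i)-\eps D'_{t\mid\xi}(p_*)\Big|\lesssim\eps^{r+1}(1+\theta)^{r+1}.
\]
Integrate over moderate $\xi$. Since $G$ and $D'_{t\mid\xi}(p_*)$ are bounded, the irregular buyers contribute $O(\eta)$, and
\begin{equation}\label{eq:bias}
|g_t-\eps D_t'(p_*)|\lesssim\eta .
\end{equation}
For $i\in A$, let $b_{t,i}$ be the mass of regular buyers in cohort $t$ with $\tau_1\le v<\tau_i$. Put $b_{t,i}=0$ for $i\notin A$. The bound on the first derivative and $\sum_iw_i=0$ give
\begin{equation}\label{eq:band}
0\le b_{t,i}\lesssim\eps,\qquad g_t=-\sum_iw_ib_{t,i}.
\end{equation}

\subsection*{Step 2: Total sales}
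A regular buyer with $v<\tau_1$ never buys and has $G=0$. Consider one with $v\ge\tau_1$, and let $j$ be the largest $i\in A$ with $v\ge\tau_i$, so that $G=\bar w_j$. Given $I_1,\dots,I_{t-1}$, the indices she would accept in period $t$ are $1,\dots,j$, possibly together with some indices $l>j$ that precede every element of $A$ above $j$. For those $l$ we have $w_{j+1}=\dots=w_l=0$, so $\phi_l=\bar w_j$. Also, $q_l\phi_l=\bar q_l\bar w_l-\bar q_{l-1}\bar w_{l-1}$ (with $\bar q_0=0$) telescopes to $\sum_{l\le j}q_l\phi_l=\bar q_j\bar w_j$. Hence
\[
\sum_{l\text{ accepted}}q_l(\phi_l-G)=0 .
\]
Let $Z_t$ be the integral of $\phi_{I_t}-G$ over the regular buyers who purchase in period $t$. The last display shows that $(Z_t)$ is a martingale difference sequence. These purchasers all arrived after the previous lowest price, so $|Z_t|\lesssim\Lambda_t$. Likewise, regular buyers with $G\ne0$ who are still waiting after period $T$ have mass at most $\Lambda_{T+1}$. Therefore
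\[
\Big|\sum_{t\le T}\phi_{I_t}C_t-\sum_{t\le T}g_t-\sum_{t\le T}Z_t\Big|\lesssim\Lambda_{T+1}+\eta T .
\]
Since $\E(\sum_tZ_t)^2\lesssim T$, dividing by $\eps T$ and using \eqref{eq:bias} gives the first bound for $n=\infty$.

\subsection*{Step 3: Delayed sales}
Suppose $I_{t-1}=I_{t+1}=1$ and $I_t=i\in A$. Every regular buyer with $v\ge\tau_1$ who arrived by period $t-1$ has bought by then. So the regular part of $Y_{t+1}$ is exactly $b_{t,i}$. It follows that
\[
\Big|\eps T\darr-\sum_{t=2}^{T-1}\zeta_t\Big|\lesssim\eta T,\qquad
\zeta_t=-\frac{\ind{I_{t-1}=I_{t+1}=1}}{q_1^2}\frac{w_{I_t}}{q_{I_t}}\,b_{t,I_t}.
\]
By \eqref{eq:band}, $\E\zeta_t=g_t$ and $|\zeta_t|\lesssim\eps$. The variables $\zeta_t$ and $\zeta_{t'}$ are independent when $|t-t'|>2$, so their sum has variance $\lesssim\eps^2T$. The omitted terms $g_1$ and $g_T$ are $O(\eps)$. Dividing by $\eps T$ and using \eqref{eq:bias} gives the second bound for $n=\infty$.

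\subsection*{Step 4: Sampling noise}
For $n<\infty$, the conditional mean of each estimator given the prices is its continuum value. Since $\sum_tC_t\le T$, the conditional variance of $\dtot$ is $\lesssim1/(n\eps^2T)\le1/(\eps^2T)$. By Step 3, the delayed sales that have nonzero weight in $\darr$ sum to $\lesssim\eps T+\eta T\lesssim\eps T$. Its conditional variance is therefore $\lesssim1/(n\eps T)$.\qed

\section{Proofs of Results in Section~\ref{sec:order}}

\subsection{Proof of Theorem~\ref{thm:beliefs}}
By Theorem~\ref{thm:main}, the gradient is identified exactly when the order is at least one. This means that some $w$ annihilates $(1,\dots,1)$ and all vectors $(a_i(\pi^i))_i$ while $\sum_iw_ix_i=1$. Such a $w$ exists exactly when $x$ is outside the span of those vectors. Since $a_1\equiv0$, the coefficient of $(1,\dots,1)$ in any representation of $x$ must be $x_1$. This gives the stated condition.

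For (a), take successive differences and use
\begin{equation}\label{eq:slopes}
a_{i+1}(\pi)-a_i(\pi)=(x_{i+1}-x_i)(\pi_1+\dots+\pi_i).
\end{equation}
If $k=3$ and $\pi_2>0$, no vector $(\pi_1,\pi_1+\pi_2)$ is proportional to $(1,1)$. So $(1,1)$ is outside their span exactly when they are all proportional to one another.

For (b), by \eqref{eq:pinned} the weights must be supported on indices where $a_i$ is constant. If at most one such index exceeds $1$, then $a_i>0$ there, and $\sum_iw_ia_i=\sum_iw_i=0$ forces $w=0$. If two do, then together with index $1$ they give three points $(x_i,a_i)$, which are non-collinear by \eqref{eq:slopes}. Weights on these three points can be made exact of degree one.\qed

\subsection{Proof of Theorem~\ref{thm:prices}}
Write $z_i=(x_i,a_i(q))$ and $O=(0,0)$. By \eqref{eq:slopes}, the points form a \emph{chain}: the $x_i$ increase, $a_1=0$, and the successive slopes are positive and strictly increasing. Conversely, every chain comes from a design after multiplying the coordinate $a$ by a small constant, and this scaling does not change the order. By linear duality, the order is at least $m$ exactly when
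\begin{equation}\label{eq:criterion}
\deg f\le m\ \text{ and }\ f(z_1)=\dots=f(z_k)=0\quad\Longrightarrow\quad\partial_xf(O)=0 .
\end{equation}
No three points of a chain are collinear. So any $2j$ or fewer of them can be covered by $j$ lines that avoid a given further point of the chain.

\paragraph{At least $2m+1$ prices are needed.}
Let $w$ be exact of degree $m$. Applying \eqref{eq:exact} to $a\cdot f$ gives
\begin{equation}\label{eq:cb}
\sum_{i\ge2}w_ia_if(z_i)=0\qquad\text{whenever }\deg f\le m-1 .
\end{equation}
Suppose $k\le2m$, and fix $j\ge2$. Cover the other points among $z_2,\dots,z_k$ by $m-1$ lines avoiding $z_j$, and let $f$ be the product of their equations. Since $a_j>0$, \eqref{eq:cb} gives $w_j=0$. Then $\sum_iw_i=0$ gives $w=0$, contradicting $\sum_iw_ix_i=1$.

\paragraph{$2m+1$ prices suffice.}
Take the chain $(i,i^2)$ for $i=0,\dots,2m$. If $f$ has degree at most $m$ and vanishes on it, then $f(x,x^2)$ has degree at most $2m$ and $2m+1$ roots. It is therefore zero, and its derivative at $0$ is $\partial_xf(O)$.

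\paragraph{$2m+2$ prices suffice for a discount design.}
Let $P(u)=1+2u-u^2$, and consider the hyperbola
\[
(x(u),a(u))=\Big(\frac{-u}{P(u)},\ \frac1{P(u)}\Big).
\]
On $[0,1)$ we have $a>0$, $x(0)=0$, $x'=-(1+u^2)/P^2<0$, and $da/dx=(2-2u)/(1+u^2)$. The last expression is positive and decreasing in $u$. This arc is therefore the graph of an increasing, strictly convex function that ends at $x=0$. Choose $2m+1$ points on it, including $u=0$. Add $z_1=(x_1,0)$, with $x_1$ so negative that the first slope is less than the second. The result is a chain with $x_k=0$.

Suppose $\deg f\le m$ and $f$ vanishes at the $2m+1$ points on the arc. Then $P(u)^mf(x(u),a(u))$ is a polynomial of degree at most $2m$ with $2m+1$ roots, so it is zero. As $u\to\infty$, we have $x(u)=1/u+O(u^{-2})$ and $a(u)=O(u^{-2})$. Hence $0=f(O)+\partial_xf(O)/u+O(u^{-2})$, and $\partial_xf(O)=0$.

\paragraph{$2m+1$ prices suffice for a discount design when $m\le3$.}
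For $m=1$, any three points of a chain are non-collinear. For $m=2$, the design \eqref{eq:five} has $a=\frac1{20}(0,7,15,25,40)$. Substitution shows that its weights annihilate $1,a,x^2,xa,a^2$ and that $\sum_iw_ix_i=1$.

For $m=3$, let $z_1=(-1,0)$ and $x_i=(i-7)/100$ for $i=2,\dots,7$. Define $c$ by
\[
2(1-c)^3=\prod_{i=2}^7(1-x_i).
\]
The product lies in $(1,2)$, so $0<c<0.21$. Place $z_2,\dots,z_7$ on the graph of $a(x)=(1-x)/(c-x)$, which is positive, increasing, and strictly convex for $x<c$. The first two slopes satisfy
\[
\frac{1.05}{0.95\,(c+0.05)}<\frac{1-c}{(c+0.05)(c+0.04)},
\]
so the seven points form a chain.

Let $f$ have degree at most three and vanish on the chain. Put $F(x)=f(x,0)$, and let $\alpha$ be the coefficient of $x^3$ in $F$. The polynomial $(c-x)^3f(x,a(x))$ has degree at most six, has coefficient $-\alpha$ on $x^6$, and vanishes at $x_2,\dots,x_7$. It thus equals $-\alpha\prod_{i=2}^7(x-x_i)$. Evaluating at $x=1$, where $a(1)=0$, gives $F(1)=2\alpha$. Also $F(-1)=f(z_1)=0$. Since $F(1)-F(-1)=2\alpha+2F'(0)$, we get $F'(0)=0$, which is \eqref{eq:criterion}.

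\paragraph{$2m+1$ prices do not suffice for a discount design when $m\ge4$.}
Suppose $k=2m+1$, $x_k=0$, and $w$ is exact of degree $m$. Let $Q$ be a nonzero polynomial of degree at most two that vanishes at $z_2,\dots,z_6$. For $j\ge7$, cover the other $2m-6$ points among $z_7,\dots,z_k$ by $m-3$ lines avoiding $z_j$. Applying \eqref{eq:cb} to $Q$ times the product of these lines gives $w_jQ(z_j)=0$. So $w_jQ(z_j)=0$ for every $j\ge2$, and \eqref{eq:exact} yields
\[
\partial_x(Qh)(O)=w_1Q(z_1)h(z_1)\qquad\text{whenever }\deg h\le m-2 .
\]
As $m\ge4$ and $x_1<0$, the choice $h=x(x-x_1)$ is allowed and gives $Q(O)=0$. Then $h=x-x_1$ gives $\partial_xQ(O)=0$, and $h=1$ gives $w_1Q(z_1)=0$.

If $Q(z_1)=0$, then $Q(x,0)$ has a double root at $0$ and a root at $x_1$, so it vanishes identically. Then $Q$ is $a$ times a polynomial of degree at most one, and $z_2,\dots,z_6$ are collinear, which is impossible. Hence $w_1=0$.

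Now split $z_2,\dots,z_k$ into $m$ pairs. The line through a pair is the zero set of $\ell(x,a)=a_i+\sigma(x-x_i)-a$, with $\sigma>0$, $a_i>0$, and $x_i\le0$. Thus $\ell(O)>0$ and $\partial_x\ell>0$. The product $f$ of these $m$ polynomials therefore has $\partial_xf(O)>0$. But $\sum_iw_if(z_i)=0$, contradicting \eqref{eq:exact}.\qed

\begin{thebibliography}{99}
\small
\bibitem[Bojinov et~al.(2023)]{bojinov2023}
I.~Bojinov, D.~Simchi-Levi, and J.~Zhao. Design and analysis of switchback experiments. \emph{Management Science}, 69(7), 2023.

\bibitem[Davydov and Schaback(2018)]{davydov2018}
O.~Davydov and R.~Schaback. Minimal numerical differentiation formulas. \emph{Numerische Mathematik}, 140, 2018. arXiv:1611.05001.

\bibitem[Donoho(1994)]{donoho1994}
D.~L. Donoho. Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22(1), 1994.

\bibitem[Eisenbud et~al.(1996)]{egh1996}
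D.~Eisenbud, M.~Green, and J.~Harris. Cayley--Bacharach theorems and conjectures. \emph{Bulletin of the American Mathematical Society}, 33:295--324, 1996.

\bibitem[Farrell(1972)]{farrell1972}
R.~H. Farrell. On the best obtainable asymptotic rates of convergence in estimation of a density function at a point. \emph{Annals of Mathematical Statistics}, 43(1), 1972.

\bibitem[Hendel and Nevo(2013)]{hendel2013}
I.~Hendel and A.~Nevo. Intertemporal price discrimination in storable goods markets. \emph{American Economic Review}, 103(7), 2013.

\bibitem[Hu and Wager(2022)]{hu2022}
Y.~Hu and S.~Wager. Switchback experiments under geometric mixing. Preprint, 2022.

\bibitem[Johari et~al.(2023)]{johari2023}
R.~Johari, O.~B. Page, and G.~Y. Weintraub. Price experimentation and interference. arXiv:2310.17165, 2023.

\bibitem[Li et~al.(2014)]{li2014}
J.~Li, N.~Granados, and S.~Netessine. Are consumers strategic? Structural estimation from the air-travel industry. \emph{Management Science}, 60(9), 2014.

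\bibitem[Su(2007)]{su2007}
X.~Su. Intertemporal pricing with strategic customer behavior. \emph{Management Science}, 53(5), 2007.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Wu et~al.(2024)]{wu2024}
Y.~Wu, R.~Johari, V.~Syrgkanis, and G.~Y. Weintraub. Switchback price experiments with forward-looking demand. arXiv:2410.14904, 2024. Revised version; extended abstract in the \emph{Proceedings of the 27th ACM Conference on Economics and Computation}, 2026.
\end{thebibliography}

\end{document}
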